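\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
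\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\begin{document}
\title{Homological Dimension and Coarse Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauer proved that the homological dimension $\hd_R$ is monotone under a uniform embedding $\Lambda\to\Gamma$, provided that $\hd_R(\Lambda)$ is finite, or that $\Lambda$ is amenable and $\QQ\subset R$. We extend this to arbitrary large-scale uniform maps, with the asymptotic dimension of the fibres as a correction term. For Gorenstein cohomological dimension we obtain such an inequality with no hypothesis on the groups. For ordinary dimension we show that, in this generality, Sauer's hypotheses cannot be replaced by the absence of $R$-torsion. For every prime $p$ we construct a finitely generated, residually finite, amenable group without $p$-torsion which has a Lipschitz map to $\ZZ$ with zero-dimensional fibres, and which has infinite homological dimension over $\FF_p$.
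\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

How much does a map between two groups which respects only their large-scale geometry tell us about their dimensions? For uniform embeddings the basic answer is due to Sauer~\cite[theorem 1.2]{Sau}, who built on work of Shalom~\cite{Sha}. If a countable group $\Lambda$ embeds uniformly into a countable group $\Gamma$ and $R$ is a commutative ring, then $\hd_R(\Lambda)\le\hd_R(\Gamma)$ in two cases: when $\hd_R(\Lambda)$ is finite, and when $\Lambda$ is amenable and $\QQ\subset R$. The same holds for the cohomological dimension $\cd_R$.

Finite groups show that some hypothesis is needed. The obvious necessary one is that $\Lambda$ has \emph{no $R$-torsion}, meaning that the orders of its finite subgroups are invertible in $R$. Li~\cite[question 4.44]{Li} asked whether this condition suffices to make $\hd_R$ and $\cd_R$ coarse invariants. Margolis~\cite{Mar} extended Sauer's theorem to embeddings into metric spaces, keeping the finiteness hypothesis.

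We extend the theorem from embeddings to arbitrary maps, and then show that in this setting the necessary condition is not sufficient, even for amenable groups. All groups are countable and carry proper left-invariant metrics.

\begin{defi}\label{def:uniform}
Let $f:\Lambda\to\Gamma$ be a map.
\begin{enumerate}[(i)]
\item $f$ is \textbf{uniform} if for each $r$ there is an $s$ such that $d(x,y)\le r$ implies $d(f(x),f(y))\le s$. Its \textbf{$r$-fibres} are the sets $f^{-1}(B_r(g))$, $g\in\Gamma$.
\item A uniform map is a \textbf{uniform embedding} if for each $r$ the diameters of its $r$-fibres are bounded.
\item A uniform map satisfies $\asdim f\le k$ if for each $r$ there is an $s$ with the following property. Every $r$-fibre has a cover by subsets of diameter at most $s$, coloured with $k+1$ colours, such that members of the same colour are disjoint and every subset of the fibre of diameter at most $r$ lies in a member. If $k=0$, then $f$ is called \textbf{light}.
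\end{enumerate}
\end{defi}

The number $\asdim f$ is the correction term in the Hurewicz theorem for asymptotic dimension~\cite{BD06,BDLM}. For light maps see also~\cite{HP}. We write $\Gcd_R$ for the Gorenstein cohomological dimension, which equals $\cd_R$ whenever the latter is finite. Our first result is proved in section~\ref{sec:ineq}.

\begin{thm}\label{thm:ineq}
Let $R$ be a commutative ring, and let $f:\Lambda\to\Gamma$ be a uniform map with $\asdim f\le k$.
\begin{enumerate}[(i)]
\item If $\hd_R(\Lambda)<\infty$, then $\hd_R(\Lambda)\le\hd_R(\Gamma)+k$.
\item If $\Lambda$ is amenable and $\QQ\subset R$, then $\hd_R(\Lambda)\le\hd_R(\Gamma)+k$.
\item If $R$ has finite global dimension, then $\Gcd_R(\Lambda)\le\Gcd_R(\Gamma)+k+1$.
\end{enumerate}
Statements (i) and (ii) hold for $\cd_R$ with $k+1$ in place of $k$. If $f$ is a uniform embedding, all the inequalities hold without a correction term.
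\end{thm}

The last sentence contains Sauer's theorem. It also shows that, over a ring of finite global dimension, $\Gcd_R$ is a quasi-isometry invariant of all countable groups. The extra $1$ is needed in general, as the map from an infinite locally finite group to the trivial group shows. For trivial $\Gamma$ the theorem compares homological and asymptotic dimension. The closest precedents for this are Dranishnikov's inequality for groups of type $FP$~\cite{Dr09} and the vanishing theorem for groupoid homology in~\cite{BDGW}.

The main part of the paper concerns the hypotheses in (i) and (ii).

\begin{thm}\label{thm:example}
Let $p\ne q$ be primes. There is a residually finite amenable group $\Lambda$ on three generators with the following properties.
\begin{enumerate}[(i)]
\item The order of every torsion element of $\Lambda$ is a power of $q$.
\item There is a light map $\Lambda\to\ZZ$, and $\asdim\Lambda=1$.
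\item $H_3(\Lambda;\FF_p)\ne0$, and $\hd_R(\Lambda)=\cd_R(\Lambda)=\infty$ for every commutative ring $R$ in which $p$ is not invertible.
\end{enumerate}
\end{thm}

The dimension of the target is as small as possible. Indeed, a group with a light map to a locally finite group is locally finite, and so has $\hd_R=0$ if it has no $R$-torsion. Together the two theorems identify the rings over which the amenable case holds, among all rings in which some prime is invertible. This includes all fields, all local rings and all rings of positive characteristic.

\begin{cor}\label{cor:rings}
Let $R\neq0$ be a commutative ring in which at least one prime is invertible. The following are equivalent.
\begin{enumerate}[(i)]
\item $\hd_R(\Lambda)\le\hd_R(\Gamma)+\asdim f$ for every uniform map $f:\Lambda\to\Gamma$ from an amenable group without $R$-torsion.
\item Every finitely generated amenable group without $R$-torsion that has a light map to $\ZZ$ has finite homological dimension over $R$.
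\item $\QQ\subset R$.
\end{enumerate}
\end{cor}

Here (iii)$\Rightarrow$(i) is theorem~\ref{thm:ineq}, and (i)$\Rightarrow$(ii) is clear. If (iii) fails, theorem~\ref{thm:example} with $q$ invertible and $p$ not invertible in $R$ contradicts (ii).

A proper metric space of asymptotic dimension at most $n$ embeds coarsely into a product of $n+1$ locally finite trees~\cite{Dr03}. Hence the finiteness hypothesis in Margolis' extension of Sauer's theorem cannot be replaced by the absence of $R$-torsion either.

\begin{cor}\label{cor:trees}
For every prime $p$ there is a finitely generated amenable group without $p$-torsion which embeds coarsely into a product of two locally finite trees and has infinite cohomological dimension over $\FF_p$.
\end{cor}

These results fall short of answering Li's question. We obtain neither a quasi-isometry nor a uniform embedding from $\Lambda$ to a \emph{group} of finite dimension with a proper metric. We also do not decide the case of torsion-free groups, or that of non-amenable groups over $\QQ$. See subsection~\ref{subsec:remarks}.

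The group $\Lambda$ is a limit of finite groups $V_j$. Each $V_j$ carries a slowly varying real function, and the thickened level sets of this function, which we call tiles, have finite lifts to $\Lambda$. The three-dimensional class is present from the start. The difficulty is to remove the $p$-torsion of $V_j$ while the tiles stay finite. This is done in section~\ref{sec:torsion}, and the tower is built in section~\ref{sec:example}. The arguments are elementary, but they have models. These are the torsion-free quotients of Linnell and Schick~\cite{LS}, the virtual retractions of Haglund and Wise~\cite{HW}, and the quotients of Agol, Groves and Manning in which a quasiconvex subgroup becomes finite~\cite[appendix]{Ag}.

\section{Uniform Maps and (Co)homological Dimension}\label{sec:ineq}

Fix a uniform map $f:\Lambda\to\Gamma$. We write $\fd$ and $\pd$ for flat and projective dimension.

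\subsection{The bimodule of a uniform map}
Let $\cA$ be the module of functions $\Lambda\to R$ with finitely many values, with the action $(\lambda a)(x)=a(x\lambda)$. By N\"obeling's theorem~\cite{No}, the integer functions with finitely many values on any set form a free abelian group. So $\cA$ is $R$-free. The inclusion $R\to\cA$ of the constants is split over $R$ by evaluation at a point.

Put $\Omega_r=\{(x,g)\in\Lambda\times\Gamma;\ d(f(x),g)\le r\}$. Let $\cB$ be the module of functions $\Lambda\times\Gamma\to R$ which have finitely many values and are supported in some $\Omega_r$. Since $f$ is uniform, the formulas
\[(\lambda b)(x,g)=b(x\lambda,g),\qquad(\gamma b)(x,g)=b(x,g\gamma)\]
define commuting actions of $\Lambda$ and $\Gamma$ on $\cB$. This bimodule takes the place of the topological coupling in~\cite{Sha,Sau}.

The functions supported on the graph of $f$ form a copy of $\cA$, and $\cB$ is the direct sum of the $\Gamma$-translates of this copy. Hence $\cB$ is $R\Gamma$-free, and
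\[I(C)=C\otimes_{R\Gamma}\cB\]
is an exact functor from right $R\Gamma$-modules to $R\Lambda$-modules. As an $R$-module, $I(C)$ is naturally $C\otimes_R\cA$. Summation over $g$ gives an $R\Lambda$-isomorphism $I(R)\cong\cA$. We apply $I$ to resolutions, and recall that flat modules are directed colimits of free ones. This gives
\begin{equation}\label{eq:dim}
\fd_{R\Lambda}I(C)\le\fd_{R\Gamma}C+\fd_{R\Lambda}\cB,\qquad
\pd_{R\Lambda}I(C)\le\pd_{R\Gamma}C+\pd_{R\Lambda}\cB.
\end{equation}

\begin{lem}\label{lem:B}
If $\asdim f\le k$, then $\fd_{R\Lambda}\cB\le k$ and $\pd_{R\Lambda}\cB\le k+1$. If $f$ is a uniform embedding, then $\cB$ is $R\Lambda$-free.
\end{lem}

\begin{proof}
Let $C_*$ be the normalized homogeneous bar complex of $\Lambda$ over $R$. With the diagonal action, $P_*=\cB\otimes_RC_*$ is a free $R\Lambda$-resolution of $\cB$. Its elements are the functions $u:\Lambda\times\Gamma\to C_*$ with finitely many values and support in some $\Omega_r$. The action is $(\lambda u)(x,g)=\lambda\cdot u(x\lambda,g)$.

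Let $D^r_g\subset C_*$ be spanned by the simplices whose vertex set lies in $f^{-1}(B_r(g))$ and has diameter at most $r$. The conditions $x\cdot u(x,g)\in D^r_g$, for all $(x,g)$, define $R\Lambda$-subcomplexes $P^r_*$ which exhaust $P_*$.

Call a family of linear maps $T_g:D^r_g\to C_*$ \emph{bounded} if each $T_g(\sigma)$ is a signed sum of boundedly many simplices with vertices at bounded distance from the simplex $\sigma$. The bounds may depend on $\dim\sigma$, but not otherwise on $\sigma$ or $g$. A bounded family defines an $R\Lambda$-map
\[T:P^r_*\to P_*,\qquad(Tu)(x,g)=x^{-1}\cdot T_g\bigl(x\cdot u(x,g)\bigr).\]
For example, discarding simplices shows that the inclusions $P^r_n\subset P^{r'}_n$ split.

Fix $r$. Choose covers of the $r$-fibres as in definition~\ref{def:uniform}, with colours $0,\dots,k$, and choose a point in each member. Let $\tau$ be a nonempty subset of $f^{-1}(B_r(g))$ of diameter at most $r$. Let $i(\tau)$ be the least colour of a member containing $\tau$, and let $c(\tau)$ be the point chosen in that member. If $\tau\subset\tau'$, then $i(\tau)\le i(\tau')$, and equality implies $c(\tau)=c(\tau')$. Barycentric subdivision gives an augmentation-preserving chain map
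\[T_g(x_0,\dots,x_n)=\sum_{w\in S_{n+1}}\sgn(w)\bigl(c\{x_{w(0)}\},\,c\{x_{w(0)},x_{w(1)}\},\,\dots,\,c\{x_0,\dots,x_n\}\bigr).\]
For $n>k$ every summand is degenerate, so $T_g$ vanishes in these degrees.

Define $H_g(\sigma)=x_0*(\sigma-T_g\sigma-H_g\partial\sigma)$ inductively, where $x_0$ is the first vertex of $\sigma$ and $x_0*$ prepends $x_0$. This is a homotopy between the inclusion and $T_g$. Both families are bounded and take values in $D_g^{r+2s}$. So the inclusion $P^r_*\to P^{r+2s}_*$ is $R\Lambda$-homotopic to a map that vanishes above degree $k$.

Passing to the colimit gives $\Tor_n^{R\Lambda}(M,\cB)=0$ for all $M$ and $n>k$. Likewise the towers $H^n(\Hom_{R\Lambda}(P^r_*,M))$ are pro-zero for $n>k$. The Milnor sequence then gives $\Ext^n_{R\Lambda}(\cB,M)=0$ for $n>k+1$.

Now let $f$ be a uniform embedding. For $g\in\Gamma$ let $r(g)$ be the least integer for which $f^{-1}(B_{r(g)}(g))$ is nonempty, and choose $x_g$ in this set. Let $\cB_0\subset\cB$ consist of the functions supported on $\{(x_g,g)\}$. Sorting the elements $g$ by $r(g)$ and using N\"obeling's theorem shows that $\cB_0$ is $R$-free. On each $\Omega_r$ the expression $x_g^{-1}x$ takes finitely many values. Hence $\cB=\bigoplus_{\lambda}\lambda\cB_0$.
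\end{proof}

\subsection{Proof of theorem~\ref{thm:ineq}}
By~\eqref{eq:dim} and lemma~\ref{lem:B}, the right-hand sides in (i) and (ii) bound $\fd_{R\Lambda}\cA$, and their cohomological versions bound $\pd_{R\Lambda}\cA$. We pass from $\cA$ to $R$ as in~\cite{Sha,Sau}.

Suppose that $n=\hd_R(\Lambda)$ is finite. The module $\cA/R$ is $R$-projective, so its flat dimension over $R\Lambda$ is at most $n$. Therefore $\Tor_n^{R\Lambda}(M,R)\to\Tor_n^{R\Lambda}(M,\cA)$ is injective for all $M$, and $n\le\fd_{R\Lambda}\cA$. Dually, if $n=\cd_R(\Lambda)$ is finite, then $\Ext^n_{R\Lambda}(\cA,M)\to\Ext^n_{R\Lambda}(R,M)$ is onto, and $n\le\pd_{R\Lambda}\cA$. This proves (i).

For (ii), take a right-invariant finitely additive probability measure on $\Lambda$, and compose it with a $\QQ$-linear map $\RR\to\QQ$ fixing $1$. Integration against the result is an $R\Lambda$-linear retraction $\cA\to R$.

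For (iii), call an $RG$-module $C$ \emph{characteristic} if it is $R$-projective, has finite projective dimension over $RG$, and admits an $R$-split $RG$-monomorphism $R\to C$. When $R$ has finite global dimension, $\Gcd_R(G)$ is finite if and only if a characteristic module exists, and it then equals the projective dimension of any such module~\cite[section 1]{ET}. For $R=\ZZ$ this goes back to~\cite{BDT}. Let $C$ be characteristic for $\Gamma$. Then $I(C)$ is $R$-projective, and $R\to\cA=I(R)\to I(C)$ is $R$-split. By~\eqref{eq:dim} and lemma~\ref{lem:B}, $I(C)$ is characteristic for $\Lambda$ and satisfies the asserted bound.\qed

\section{Coverings of Graphs and $p$-Torsion}\label{sec:torsion}

From now on $p\ne q$ are fixed primes. A finite group is a \emph{$\{p,q\}$-group} if no other prime divides its order. A group has \emph{only $q$-torsion} if all its torsion elements have $q$-power order.

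\subsection{Two elementary tools}
Let $\cV$ be the class of groups having a finitely generated free abelian normal subgroup whose quotient is a finite $\{p,q\}$-group. It is closed under subgroups and finite products. Intersecting conjugates shows that a group lies in $\cV$ if it has a normal subgroup in $\cV$ whose quotient is a finite $\{p,q\}$-group.

Let $Z$ be a finite connected graph and $\cF$ a family of subgraphs. A homomorphism defined on $\pi_1Z$, or on a group containing $\pi_1Z$, is \textbf{$\cF$-finite} if the fundamental group of each component of each member of $\cF$ has finite image.

\begin{lem}\label{lem:core}
Let $Z\to\bar Z$ be a regular covering of finite connected graphs whose deck group is a $\{p,q\}$-group. Put $M=\pi_1Z$ and $\pi=\pi_1\bar Z$. Let $K_1,\dots,K_n$ be normal subgroups of $M$ such that each $M/K_i$ lies in $\cV$ and has only $q$-torsion. Let $K$ be the intersection of all $\pi$-conjugates of the $K_i$. Then $\pi/K\in\cV$, and $M/K$ has only $q$-torsion.

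Let $\cF$ be a family of subgraphs of $Z$ invariant under the deck group. If all maps $M\to M/K_i$ are $\cF$-finite, so is $\pi\to\pi/K$. If they kill all loops in members of $\cF$, so does $\pi\to\pi/K$.
\end{lem}

\begin{proof}
The $K_i$ have finitely many conjugates, and $M/K$ embeds in the product of the corresponding quotients. Conjugation by $\pi$ corresponds to translation by deck transformations.
\end{proof}

The \emph{mod $q$ homology cover} of $Z$ is the cover belonging to the kernel of $\pi_1Z\to H_1(Z;\FF_q)$. We use it in the following way, which is familiar from work on the Ribes--Zalesskii theorem, for instance~\cite{AS}. A closed path in the cover projects to a path whose $1$-chain is zero mod $q$. Moreover, if a $1$-chain mod $q$ has boundary $v-u$ for distinct vertices $u,v$, then its support contains a path from $u$ to $v$.

\subsection{Extending a cohomology class}

\begin{lem}\label{lem:extend}
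Let $Z$ be a finite connected graph, $\cF$ a family of subgraphs, and $B$ a connected subgraph. Let $\theta\in H^1(B;\ZZ)$ vanish on all loops in $\sigma\cap B$, for all $\sigma\in\cF$. Then there are an $\cF$-finite epimorphism from $\pi_1Z$ onto a group $E\in\cV$ with only $q$-torsion, and a finite $\{p,q\}$-quotient of $E$ in which every loop $g$ in $B$ with $p\nmid\theta(g)$ has order divisible by $p^2$.
\end{lem}

\begin{proof}
Represent $\theta$ by an integral cochain on $B$, and extend it by zero to $Z$. Put $c=\sum_e|\theta(e)|$, and let $\ell>2c+2$ be a power of $q$. Let $Z_1$ be the cover of $Z$ belonging to the kernel of $\theta$ mod $\ell$. There is a map $t:Z_1\to\RR/\ell\ZZ$ which takes vertices to integers and moves linearly by $\theta(e)$ along each edge over $e$. A component of the preimage of $\sigma\cap B$ in $Z_1$ projects isomorphically to $Z$. So its image under $t$ is an arc of length at most $c$. Choose non-integral points $t_a,t_b\in\RR/\ell\ZZ$ at distance greater than $c$.

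Let $Z_2$ be the mod $q$ homology cover of $Z_1$. It is regular over $Z$, and the deck group is a $q$-group. Fix a component $B_2$ of the preimage of $B$. Let $\sigma_2$ be a component of the preimage of some $\sigma\in\cF$. Two vertices of $\sigma_2\cap B_2$ are joined by a path in $\sigma_2$ and by a path in $B_2$. These paths define the same chain mod $q$ in $Z_1$, and this chain is therefore supported over $\sigma\cap B$. Hence $\sigma_2\cap B_2$ projects into a single component of the preimage of $\sigma\cap B$ in $Z_1$. In particular, its image under $t$ contains at most one of $t_a,t_b$.

Let $\zeta$ be a primitive $q$-th root of unity. In the affine group $\ZZ[\zeta]\rtimes\langle\zeta\rangle$ consider
\[a(z)=\zeta z,\qquad b(z)=\zeta^{-1}(z+1).\]
Both have order $q$, and $ab$ is the translation by $1$. Label an edge of $B_2$ by $a^{\pm1}$ if its image under $t$ crosses $t_a$, and by $b^{\pm1}$ if it crosses $t_b$, the sign recording the direction. Label all other edges of $Z_2$ by the identity. This defines a homomorphism
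\[\omega:\pi_1Z_2\to\ZZ[\zeta]\rtimes\langle\zeta\rangle .\]
On each $\sigma_2$ at most one of the two letters occurs, so $\pi_1\sigma_2$ has finite image. A loop $g$ in $B_2$ winds $\theta(g)/\ell$ times around the circle, so $\omega(g)$ is conjugate to the translation by $\theta(g)/\ell$.

Apply lemma~\ref{lem:core} to $\ker\omega$, and let $E$ be the resulting quotient of $\pi_1Z$. It has only $q$-torsion because the deck group of $Z_2$ is a $q$-group. For the finite quotient, divide $\pi_1Z$ by the intersection of the conjugates of the kernel of $\omega$ mod $p^2$. Let $g$ be a loop in $B$ with $p\nmid\theta(g)$. For some power $m$ of $q$, the loop $g^m$ lifts to a loop in $B_2$. The integer $m\theta(g)/\ell$ is prime to $p$, so this lift has order $p^2$ under $\omega$ mod $p^2$.
\end{proof}

\subsection{Removing an element of order $p$}

\begin{prop}\label{prop:unwrap}
Let a group $\langle x\rangle$ of order $p$ act freely on a finite connected graph $Z$. Put $\pi=\pi_1(Z/\langle x\rangle)$ and $N=\pi_1Z$. Let $\cF$ be an invariant family of subgraphs such that for every $\sigma\in\cF$
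\begin{equation}\label{eq:nopath}
\sigma\cap\bigcup_{0<i<p}x^i\sigma\quad\text{contains no path joining two distinct vertices of one orbit.}
\end{equation}
Then there is an $\cF$-finite homomorphism from $\pi$ onto a group in $\cV$ with only $q$-torsion, under which every element of $\pi\setminus N$ has infinite order.
\end{prop}

\begin{proof}
\emph{Step 1: the disjoint case.} Assume first that $\sigma\cap x^i\sigma=\emptyset$ for all $\sigma\in\cF$ and $0<i<p$. After subdividing, no edge joins two vertices of one orbit. For a set $A$ of vertices, let $Z[A]$ be the subgraph that it spans. We prove the following by induction on the number of orbits in an invariant set $A$.
\begin{quote}
There are normal subgroups $K\subset M\subset N$ of $\pi$ such that $\pi/K\in\cV$, the map $\pi\to\pi/K$ is $\cF$-finite, $N/K$ has only $q$-torsion, and $Q=\pi/M$ is a finite $\{p,q\}$-group. Every $g\in\pi\setminus N$ freely homotopic to a loop in $Z[A]/\langle x\rangle$ has order divisible by $p^2$ in $Q$.
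\end{quote}
When $A$ is the set of all vertices, this gives the proposition. Indeed, if $g\notin N$ had finite order in $\pi/K$, then $g^p\in N$ would have $q$-power order there, and the order of $g$ in $Q$ could not be divisible by $p^2$.

For $A=\emptyset$ take $K=M=N$. Suppose that $K,M$ work for $A$, and let $A'=A\cup\langle x\rangle v$ with $v\notin A$. Let $Z_M$ be the cover of $Z$ belonging to $M$. Consider the finitely many pairs $(y,D)$, where $y\in Q\setminus(N/M)$ has order $p$ and $D$ is a $y$-invariant component of the preimage of $Z[A']$ in $Z_M$.

Fix such a pair. Let $D_0$ be the part of $D$ over $Z[A]$, and for $1\le i\le p$ let $D_i$ be the part over $Z[A\cup\{x^iv\}]$. Then $D=D_1\cup\dots\cup D_p$, and any two of these meet in $D_0$. Form a graph $\cG$ with one vertex for each component of each of $D_0,\dots,D_p$. Join a component of $D_0$ to the component of $D_i$ containing it, for each $1\le i\le p$. There is a $y$-equivariant map $D\to\cG$. It collapses each component of $D_0$ to the corresponding vertex, and sends a vertex over $x^iv$ to its component in $D_i$. Each component of $D_i$ maps into the star of a vertex, so its loops become null-homotopic.

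The element $y$ permutes $D_1,\dots,D_p$ cyclically. It preserves no component of $D_0$. Otherwise a path in that component from a vertex to its $y$-translate would give a loop in $Z[A]/\langle x\rangle$ which lies outside $N$ and has order $p$ in $Q$. So $\langle y\rangle$ acts freely on the connected graph $\cG$. The corresponding homomorphism $\pi_1(\cG/\langle y\rangle)\to\ZZ/p$ lifts to $\ZZ$, since its domain is free. Pull such a lift back to a class $\theta$ on the subgraph $B=D/\langle y\rangle$ of $Z_M/\langle y\rangle$. Then $p\nmid\theta(g)$ for each loop $g$ in $B$ whose lifts to $D$ are not closed.

Let $\tilde\sigma$ be the preimage of $\sigma\in\cF$ in $Z_M$. It is disjoint from its translates under $\langle y\rangle$, so it embeds in $Z_M/\langle y\rangle$. Since $\sigma$ contains at most one of the vertices $x^iv$, the graph $\tilde\sigma\cap D$ lies in a single $D_i$. So $\theta$ vanishes on loops in the intersection of $B$ with the image of $\tilde\sigma$. Lemma~\ref{lem:extend} thus applies to $Z_M/\langle y\rangle$, the images of the $\tilde\sigma$, and $\theta$. Let $K_{y,D}\subset M_{y,D}$ be the intersections of $M$ with the kernels of the two quotients that it provides.

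Let $K'$ be the intersection of $K$ with all $\pi$-conjugates of all $K_{y,D}$. Define $M'$ from $M$ and the $M_{y,D}$ in the same way. Then $K'\subset M'$, and $\pi/M'$ is a finite $\{p,q\}$-group. By lemma~\ref{lem:core}, $\pi/K'$ lies in $\cV$, the quotient map is $\cF$-finite, and $M/K'$ has only $q$-torsion. An element of $N/K'$ of finite order prime to $q$ dies in $N/K$. It therefore lies in $M/K'$ and is trivial. So $N/K'$ has only $q$-torsion.

Finally, let $g\notin N$ be a loop in $Z[A']/\langle x\rangle$ whose order in $Q$ is not divisible by $p^2$. After raising $g$ to a power of $q$, this order is $p$. A lift of $g$ to $Z_M$ then joins a vertex to its $y$-translate inside $D$, for one of our pairs $(y,D)$. It defines a loop in $B$ on which $\theta$ is prime to $p$. Hence $g$ has order divisible by $p^2$ in $\pi/M'$. This completes the induction.

\smallskip
\emph{Step 2: the general case.} Let $Z_1$ be the mod $q$ homology cover of $Z$, and put $M=\pi_1Z_1$. The group $\pi/M$ has order $p$ times a power of $q$. Choose an element $y$ of order $p$ in it. Let $\cF_1$ consist of the components of the preimages of the members of $\cF$.

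We claim that each $\tau\in\cF_1$, lying over $\sigma$ say, is disjoint from its nontrivial translates under $\langle y\rangle$. Otherwise $\tau$ contains a path from a vertex $w$ to $y'w$, for some generator $y'$ of $\langle y\rangle$. The $p$ translates of this path form a closed path. So its projection $\gamma$ to $Z$ satisfies
\[\gamma=-\sum_{0<i<p}x^i\gamma\]
as chains mod $q$. The chain $\gamma$ is therefore supported in the graph in~\eqref{eq:nopath}. Its boundary is the difference of two distinct vertices of one orbit, which contradicts~\eqref{eq:nopath}.

Apply step 1 to $Z_1$, $y$ and $\cF_1$. Intersect the resulting kernel with $M$, and let $K$ be the intersection of the $\pi$-conjugates of this subgroup. By lemma~\ref{lem:core}, $\pi/K\in\cV$ and the quotient map is $\cF$-finite. The group $N/K$ has only $q$-torsion, because this is true of $M/K$ and $N/M$. If $g\notin N$, then by Sylow's theorem some power of $g$ has a conjugate that maps to a generator of $\langle y\rangle$. So $g$ has infinite order in $\pi/K$.
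\end{proof}

\section{An Infinite-Dimensional Group with a Light Map to $\ZZ$}\label{sec:example}

Let $F$ be the free group on three generators. For a quotient $V$ of $F$, let $\Cay(V)$ be the corresponding cover of the wedge of three circles. The group $V$ acts freely on it from the left. The \emph{oscillation} of a function on a subgraph is the diameter of its set of values on the vertices.

\subsection{Functions that separate orbits}

\begin{defi}
A \textbf{stage} is a pair $(V,\varphi)$, where $V$ is a finite $\{p,q\}$-quotient of $F$ and $\varphi:V\to\RR$ has the following property. If $x\in V$ has order $p$, then every path in $\Cay(V)$ from a vertex $z$ to $xz$ contains a vertex $w$ with
\begin{equation}\label{eq:separate}
|\varphi(w)-\varphi(x^iw)|>4\qquad\text{for all }0<i<p.
\end{equation}
The \emph{translates} of $\varphi$ are the functions $z\mapsto\varphi(gz)$, $g\in V$. A connected subgraph of $\Cay(V)$ is a \textbf{tile} if some translate has oscillation at most $2$ on it. It is \textbf{small} if every translate has oscillation at most $1$ on it.
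\end{defi}

Every translate of $\varphi$ again has the stated property, because the set of elements of order $p$ is closed under conjugation. The tiles and the small subgraphs form $V$-invariant families, and small subgraphs are tiles.

\begin{lem}\label{lem:function}
Let $E$ be a quotient of $F$ without elements of order $p$. Let $L\cong\ZZ^d$ be a normal subgroup such that $E/L$ is a finite $\{p,q\}$-group, and let $\varepsilon>0$. For all large $k$, the group $V=E/p^kL$ is part of a stage $(V,\varphi)$ in which $\varphi$ changes by less than $\varepsilon$ along each edge. Moreover, all elements of order $p$ in $V$ lie in $L/p^kL$.
\end{lem}

\begin{proof}
Suppose that $g\in E\setminus L$ satisfies $g^p=m^{p^k}$ with $m\in L$. Then $g$ commutes with $m^{p^k}$, and hence with $m$ because $L$ is torsion-free abelian. So $gm^{-p^{k-1}}$ has order $p$, which is impossible. This proves the last assertion.

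A choice of coset representatives gives an $L$-equivariant map $(\theta_1,\dots,\theta_d):E\to\ZZ^d$. Its increments along edges are bounded. The angles $\vartheta_n=2\pi\theta_n/p^k$ are defined mod $2\pi$ on $V$, and their increments tend to $0$ as $k\to\infty$. Put $\delta=2\sin(\pi/p)\sin(\pi/4p)$. Choose positive numbers $a_d,\dots,a_1$, independent of $k$, with
\[\delta a_n>4+2\sum_{l>n}a_l ,\]
and define $\varphi=\sum_na_n\cos\vartheta_n$. For large $k$, this changes by less than $\varepsilon$ along each edge, and each $\vartheta_n$ changes by less than $\pi/2p$.

Let $x\in L/p^kL$ have order $p$, and let $n$ be the index of its first nonzero coordinate. Then $x$ fixes $\vartheta_l$ for $l<n$ and rotates $\vartheta_n$ by a nontrivial multiple of $2\pi/p$. Along a path from $z$ to $xz$, the angle $\vartheta_n$ sweeps out an arc of length at least $2\pi/p$. So at some vertex $w$ its value $\vartheta$ has distance at least $\pi/4p$ from $(\pi/p)\ZZ$. For $0<i<p$ we then have
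\[|\cos\vartheta-\cos(\vartheta+2\pi i/p)|=2\,|\sin(\pi i/p)|\,|\sin(\vartheta+\pi i/p)|\ge\delta .\]
The choice of the $a_n$ now gives~\eqref{eq:separate}.
\end{proof}

\subsection{The tower}

\begin{prop}\label{prop:tower}
There are stages $(V_j,\varphi_j)$, $j\ge0$, with $V_j=F/N_j$ and $N_{j+1}\subset N_j$, such that $V_0$ is the standard quotient $(\ZZ/p^k)^3$ with $p^k\ge3$, and such that the following hold for the graphs $X_j=\Cay(V_j)$.
\begin{enumerate}[(a)]
\item $\varphi_j$ changes by at most $2^{-j-1}$ along each edge.
\item Every element of order $p$ in $V_{j+1}$ maps to $1$ in $V_j$.
\item Each component of the preimage in $X_{j+1}$ of a tile of $X_j$ is small, and its deck group over the tile is a $q$-group.
\item For $j\ge1$, each connected subgraph of $X_j$ whose image in $X_{j-1}$ is small lifts isomorphically to $X_{j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:function} with $E=L=\ZZ^3$ gives the first stage. Suppose that the stages up to $j$ have been constructed, and fix $x\in V_j$ of order $p$. Let $\cF$ be the family of connected subgraphs of $X_j$ on which some translate of $\varphi_j$ has oscillation at most $4$. By~\eqref{eq:separate} it satisfies~\eqref{eq:nopath}.

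To obtain (d), we first construct an $x$-equivariant map $\rho:X_j\to X_j$ with two properties:
\begin{enumerate}[(1)]
\item $\rho$ maps each tile into a member of $\cF$;
\item $\rho$ maps each loop whose image in $X_{j-1}$ is small to a null-homotopic loop.
\end{enumerate}
For $j=0$ condition (2) is void, and we take the identity.

Let $j\ge1$, and let $\psi$ be the pullback of $\varphi_{j-1}$ to $V_j$. It is $x$-invariant by (b). Let $\cU$ be the collection of components of the subgraphs spanned by the sets $\psi^{-1}[m,m+2)$, $m\in\ZZ$, each component remembering its index $m$. Every vertex lies in exactly two members of $\cU$. Every connected subgraph on which $\psi$ has oscillation at most $1$ lies in a member, and this applies in particular to each edge. By (c), the members of $\cU$ are small and their stabilizers in $\ker(V_j\to V_{j-1})$ are $q$-groups. So $\langle x\rangle$ permutes $\cU$ freely, preserving indices.

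We can therefore make the following choices equivariantly. Choose a vertex $b_U$ in each $U\in\cU$. For each unordered pair of distinct intersecting members $U,U'$, choose a vertex $b_{UU'}\in U\cap U'$, a path in $U$ from $b_U$ to $b_{UU'}$, and a path in $U'$ from $b_{U'}$ to $b_{UU'}$. Let $\rho$ send a vertex lying in $U$ and $U'$ to $b_{UU'}$. If the two ends of an edge determine the same pair, let $\rho$ collapse the edge. Otherwise they determine pairs $\{U,U'\}$ and $\{U,U''\}$, and $\rho$ sends the edge along the chosen paths from $b_{UU'}$ through $b_U$ to $b_{UU''}$.

On each $U$ the map $\rho$ factors through a star-shaped tree with centre $b_U$. This gives (2). A tile is mapped into the union of the members of $\cU$ that meet it. As these are small, the union belongs to $\cF$. This gives (1).

Let $F_x=\pi_1(X_j/\langle x\rangle)$ be the preimage of $\langle x\rangle$ in $F$. Being equivariant, $\rho$ induces an endomorphism of $F_x$ compatible with the projection to $\langle x\rangle$. Compose it with the homomorphism that proposition~\ref{prop:unwrap} provides for $\cF$. We obtain a homomorphism $\omega_x$ from $F_x$ to a group in $\cV$ with only $q$-torsion. It has finite image on the fundamental group of each tile, it kills the loops in (2), and it gives infinite order to each element of $F_x\setminus N_j$.

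Let $K$ be the intersection of all $F$-conjugates of the groups $N_j\cap\ker\omega_x$, where $x$ runs over the elements of order $p$ in $V_j$. Put $E=F/K$. By lemma~\ref{lem:core}, $E\in\cV$ and $N_j/K$ has only $q$-torsion. By the same lemma, the fundamental groups of tiles map to finite $q$-groups in $E$, and the loops in (2) die in $E$.

The group $E$ has no element of order $p$. Such an element would lie outside $N_j/K$, so it would be represented by an element of some $F_x\setminus N_j$, and these have infinite order.

Choose a free abelian normal subgroup $L\subset N_j/K$ of $E$ such that $E/L$ is a finite $\{p,q\}$-group. There are finitely many tiles in $X_j$, and the components of their preimages in $\Cay(E)$ are finite. Let $\ell\ge1$ bound the diameters of these components. Apply lemma~\ref{lem:function} with $\varepsilon=2^{-j-2}/\ell$. The resulting stage $(V_{j+1},\varphi_{j+1})$ satisfies (a)--(d).
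\end{proof}

\subsection{Proof of theorem~\ref{thm:example}}
Put $\Lambda=F/\bigcap_jN_j$ and $X=\Cay(\Lambda)$. This group is residually finite. A finite subgroup of $\Lambda$ embeds in $V_j$ for all large $j$. So it is a $\{p,q\}$-group, and by (b) it has no element of order $p$. This proves (i).

The remaining properties rest on the following fact:
\begin{equation}\label{eq:finite}
\text{each component in $X$ over a tile of $X_j$ has a finite $q$-group as deck group.}
\end{equation}
To see this, let $\tau_j$ be the tile, and let $\tau_l\subset X_l$, $l\ge j$, be the images of the component. By (c), each $\tau_l$ with $l>j$ is small, and each covering $\tau_{l+1}\to\tau_l$ has a $q$-group as deck group. By (d), this covering is an isomorphism for $l\ge j+2$. So every loop in $\tau_{j+2}$ lifts to a loop in every $X_l$, and hence in $X$. This proves~\eqref{eq:finite}.

Let $\ell_j$ bound the diameters of the components in~\eqref{eq:finite}. We regard $\varphi_j$ as a bounded function on $\Lambda$, normalized by $\varphi_j(1)=0$.

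\smallskip\noindent\emph{Amenability.}
By averaging over $t\in[0,1)$, we find $t$ such that $\lfloor\varphi_j-t\rfloor$ is non-constant on at most a fraction $2^{-j-1}$ of the edges of $X_j$. Delete these edges. The components that remain are tiles. One of them has on average at most $3\cdot2^{-j}$ ends of deleted edges per vertex. The same holds for a component over it in $X$, which is finite. These components form a F\o lner sequence.

\smallskip\noindent\emph{The light map.}
Choose numbers $m_n\ge n$ and indices $j_1<j_2<\cdots$ inductively. First take $m_n$ at least twice the oscillation of $\sum_{l<n}m_l\varphi_{j_l}$ on $X$. Then take $j_n$ so large that
\[m_n2^{-j_n}\Bigl(1+\sum_{l<n}\ell_{j_l}\Bigr)\le2^{-n}.\]
By (a), the series $h=\sum_nm_n\varphi_{j_n}$ converges pointwise to a $1$-Lipschitz function on $\Lambda$.

We claim that a path in $X$ on which $h$ has oscillation at most $m_n/2$ stays within distance $\ell_{j_n}$ of its initial vertex. Otherwise, stop it when it first reaches distance $\ell_{j_n}+1$. On this segment the terms of $h$ with index greater than $n$ have total oscillation at most $1$. The sum of the terms with index less than $n$ has oscillation at most $m_n/2$. So $m_n\varphi_{j_n}$ has oscillation at most $m_n+1\le2m_n$. The segment therefore projects onto a tile of $X_{j_n}$, which contradicts the definition of $\ell_{j_n}$.

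Put $f=\lfloor h\rfloor:\Lambda\to\ZZ$. A chain with steps of length at most $r$ in an $r$-fibre of $f$ can be filled in to a path on which $h$ has oscillation at most $4r+2$. Since $m_n\to\infty$, the claim bounds the diameters of such chains in terms of $r$. So the classes of points joined by such chains form the covers required of a light map.

Similarly, consider the components of the subgraphs of $X$ spanned by the sets $\varphi_j^{-1}[m,m+2)$, coloured by the parity of $m$. They are uniformly bounded, and each ball of radius $2^j$ lies in one of them. Thus $\asdim\Lambda\le1$. Equality holds because $\Lambda$ is finitely generated and infinite; it is infinite since it maps onto $\ZZ/p$ and has no element of order $p$. This proves (ii).

\smallskip\noindent\emph{Homology.}
The graph $X_0$ is the $1$-skeleton of the cubical torus $T=\RR^3/p^k\ZZ^3$. By (a), the $1$-skeleton of each closed cell of $T$ is a tile. Consider the pairs $(\kappa,\tau)$, where $\kappa$ is a closed cell of $T$ and $\tau$ is a component of the preimage of its $1$-skeleton in $X$. Order these pairs by inclusion, and let $Y$ be the order complex.

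Forgetting $\tau$ gives a $\Lambda$-equivariant map from $Y$ to the barycentric subdivision of $T$. A lift of a chain of cells is determined by the component over its smallest cell, and $\ker(\Lambda\to V_0)$ permutes these components transitively. Hence
\[Y/\Lambda=T/V_0=\RR^3/\ZZ^3 .\]
The group $V_0$ acts freely on the cells of $T$. So by~\eqref{eq:finite} the stabilizers of the simplices of $Y$ are finite $q$-groups. It follows that
\[E\Lambda\times_\Lambda Y\longrightarrow EV_0\times_{V_0}T\simeq\RR^3/\ZZ^3\]
is an isomorphism on homology with coefficients in $\FF_p$.

The map $\RR^3/\ZZ^3\to BV_0$ is onto on $H^1(-;\FF_p)$. By taking cup products we see that it is nonzero on $H_3(-;\FF_p)$. The composite $E\Lambda\times_\Lambda Y\to BV_0$ factors through $B\Lambda$. Therefore $H_3(\Lambda;\FF_p)\ne0$.

If $p$ is not invertible in $R$, then $R$ has a residue field of characteristic $p$. Using it as a trivial module gives $\hd_R(\Lambda)\ge3$. If $\hd_R(\Lambda)$ were finite, theorem~\ref{thm:ineq}~(i) applied to $f$ would give $\hd_R(\Lambda)\le\hd_R(\ZZ)=1$. So $\hd_R(\Lambda)$ is infinite, and so is $\cd_R(\Lambda)$. This proves (iii).\qed

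\subsection{Remarks}\label{subsec:remarks}
Theorem~\ref{thm:ineq}~(ii) gives $\hd_\QQ(\Lambda)=1$. Thus the loss of the invariant mean in characteristic $p$ is a real obstruction, and not only a feature of the proof.

The trees in corollary~\ref{cor:trees} are not known to have bounded degree. There are bounded degree graphs of asymptotic dimension one that embed in no finite product of trees of bounded degree~\cite{LC}. So the corollary does not supply a uniform embedding into a product of finitely generated free groups. A uniform embedding of $\Lambda$ into any countable group of finite dimension over $\FF_p$ would show that Sauer's hypotheses cannot be weakened to the absence of $R$-torsion in his original statement. We have not found one.

Finally, the construction makes essential use of $q$-torsion in lemma~\ref{lem:extend}. It therefore says nothing about torsion-free groups, and corollary~\ref{cor:rings} leaves open the rings, such as $\ZZ$, in which no prime is invertible.

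\end{document}
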